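\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\numberwithin{equation}{section}
\newtheorem*{MainTheorem}{Main Theorem}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\newcommand\Z{\mathbb Z}
\newcommand\C{\mathbb C}
\newcommand\ZZ{\mathcal Z}
\newcommand\OO{\mathcal O}
\newcommand\HH{\mathscr H}
\newcommand\Hp{\mathscr H_{p,n}}
\newcommand\Haff{\widehat{\mathscr H}}
\newcommand\NH{\mathcal N}
\newcommand\W{\mathcal W}
\newcommand\I{\mathcal I}
\newcommand\F{\mathcal F}
\newcommand\Sym{\mathfrak S}
\newcommand\eps{\varepsilon}
\newcommand\pos{\mathsf x}
\newcommand\con{\mathsf c}
\newcommand\fs{\mathfrak s}
\newcommand\ft{\mathfrak t}
\newcommand\fu{\mathfrak u}
\newcommand\fv{\mathfrak v}
\newcommand\bi{\mathbf i}
\newcommand\bj{\mathbf j}
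\newcommand\bk{\mathbf k}
\newcommand\bl{\mathbf l}
\newcommand\bo{\mathbf o}
\newcommand\bu{\mathbf u}
\newcommand\bw{\mathbf w}
\DeclareMathOperator\Std{Std}
\DeclareMathOperator\rad{rad}
\DeclareMathOperator\av{av}
\DeclareMathOperator\dist{dist}

\title{Cellularity of the generic Hecke algebras of type $G(\ell,p,n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper determines which generic Hecke algebras of type $G(\ell,p,n)$ are cellular. We prove that these algebras are skew cellular over a ring of Laurent polynomials in their parameters, and that they are cellular if and only if $\gcd(p,n)\le2$. When $p=2$ no prime has to be inverted. In particular, the Iwahori--Hecke algebras of type $D$ are cellular over $\Z[q^{\pm1}]$, and hence in characteristic two.

We also show that if $p$ and $n$ have a common divisor strictly between $2$ and $n$, then the specialisations at a primitive $n$th root of unity are not cellular for any anti-involution. For every $p>2$, this gives a negative answer to a question of Hu, Mathas and Rostam.
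\end{abstract}

\maketitle

\section{Introduction}

The group algebra of the complex reflection group $G(\ell,p,n)$ has a deformation, its cyclotomic Hecke algebra, which goes back to Ariki, Koike, Brou\'e and Malle \cite{Ariki,AK,BM}. A basic question about such an algebra is whether it is cellular in the sense of Graham and Lehrer \cite{GL}. A cellular basis is most useful over the generic ring, where it constructs the simple modules of all specialisations at once. Graham and Lehrer found such a basis for $p=1$. Geck \cite{Geck} found one for the Iwahori--Hecke algebra of each finite Weyl group, after inverting the bad primes. For $D_n=G(2,2,n)$, with $n\ge4$, this means inverting $2$.

For general $p$, the known results go through the KLR presentations of Brundan--Kleshchev \cite{BK} and Rostam \cite{Rostam}, which describe the Hecke algebras over fields. The strongest is due to Hu, Mathas and Rostam \cite{HMR}. They introduced skew cellular algebras and showed that the KLR algebra of type $G(\ell,p,n)$ is graded skew cellular when the coefficient ring contains $1/p$ and a primitive $p$th root of unity, and graded cellular if in addition $p=2$. They asked whether it is graded cellular for $p>2$ \cite[\S5.2]{HMR}. Rostam \cite{Stuttering} had earlier treated the case $\gcd(p,n)=1$, and had ruled out one natural candidate for a cellular basis in general. Cellular structures have since been found on a Temperley--Lieb quotient \cite{LL} and, in characteristic different from $2$, on the Hu algebras attached to type $D_{2m}$ \cite{HL}.

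Fix $n,d\ge1$ and $p\ge2$, and set $\ell=pd$. Let $\Bbbk\subseteq\C$ be a principal ideal domain containing a primitive $p$th root of unity $\eps$. If $p>2$, assume that $p$ is invertible in $\Bbbk$. If $p=2$ then $\Bbbk=\Z$ is allowed. Let $\Hp$ be the Hecke algebra of type $G(\ell,p,n)$ over the Laurent polynomial ring
\[ \ZZ=\Bbbk[q^{\pm1},Q_1^{\pm1},\dots,Q_d^{\pm1}]. \]

\begin{MainTheorem}
The generic Hecke algebra $\Hp$ is a skew cellular $\ZZ$-algebra. It is a cellular $\ZZ$-algebra if and only if $\gcd(p,n)\le2$.
\end{MainTheorem}

Any field containing a primitive $p$th root of unity is an algebra over an admissible $\Bbbk$, namely a localisation of $\Z[\eps]$. So the Main Theorem specialises to the skew cellularity, without the grading, of the Hecke algebras in \cite{HMR}. For $p=2$ it removes the hypothesis on the prime $2$ that appears in both \cite{Geck} and \cite{HMR}.

\begin{Corollary}\label{C:D}
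The Hecke algebra of type $G(2d,2,n)$ with invertible parameters is cellular over every commutative ring. In particular, the Iwahori--Hecke algebra of type $D_n$ is cellular over $\Z[q^{\pm1}]$, and the integral group ring of the Weyl group of type $D_n$ is cellular.
\end{Corollary}

The negative half of the Main Theorem allows every anti-involution and every poset. For most pairs $(p,n)$ we prove it in the following stronger form.

\begin{Theorem}\label{T:field}
Suppose that $p$ and $n$ have a common divisor $k$ with $2<k<n$. Let $K$ be a field containing a primitive $p$th root of unity, let $q\in K^\times$ have order $n$, and let $Q_1,\dots,Q_d\in K^\times$ be arbitrary. Then the Hecke algebra of type $G(\ell,p,n)$ over $K$ with these parameters is not cellular.
\end{Theorem}

Taking $n=2p$, the question of Hu, Mathas and Rostam has a negative answer for every $p>2$ and every $d$. On the other hand, their KLR algebras are graded cellular whenever $\gcd(p,n)\le2$, even if $p$ is not invertible (Proposition~\ref{P:graded}). This last statement is a short deduction from their work.

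Theorem~\ref{T:field} covers all pairs with $\gcd(p,n)>2$, except those where $n$ divides $p$ and $n$ is $4$ or an odd prime. For these pairs we prove that cellularity fails over a power series ring. This suffices for the Main Theorem, but we do not decide whether it also fails over a field.

The condition $\gcd(p,n)\le2$ has appeared before: Caselli \cite{Caselli} showed that it characterises the involutory groups $G(\ell,p,n)$. Our positive results start from Webster's cellular bases \cite{Webster}, whose KLR versions \cite{Bowman,Webster} also underlie \cite{HMR}. Instead of making such a basis equivariant, as in \cite{HMR}, we collect its cells into families and show that partially symmetric polynomials act on the resulting layers. The negative results come from configurations of subspaces of $e_+Be_-$ and $e_-Be_+$, for idempotents $e_\pm$ in a direct factor $B$ of the Hecke algebra. A cellular involution would identify the two configurations, and we show that they are not isomorphic.

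Section~\ref{S:prelim} contains the definitions and two general lemmas. Section~\ref{S:basis} constructs Webster's basis over $\ZZ$. Section~\ref{S:positive} proves the positive half of the Main Theorem, and Section~\ref{S:negative} proves Theorem~\ref{T:field} and the negative half. The main notation is listed at the end.

\section{Skew cellular algebras and Hecke algebras}\label{S:prelim}

This section gives a sufficient condition for skew cellularity and a necessary condition for cellularity, and then fixes our conventions for Hecke algebras.

\subsection{Skew cellular algebras}
Let $B$ be an algebra over a commutative ring $R$. Let $\mathcal P$ be a finite poset with an order preserving involution $\iota$. For $\lambda\in\mathcal P$ let $T(\lambda)$ be a finite set, with bijections $\iota\colon T(\lambda)\to T(\iota\lambda)$ such that $\iota^2=1$. Following \cite{HMR}, a basis $\{c_{\fs\ft}\mid \fs,\ft\in T(\lambda),\ \lambda\in\mathcal P\}$ of $B$ is \textbf{skew cellular} if:
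\begin{itemize}
\item for $b\in B$ and $\fs,\ft\in T(\lambda)$, we have $bc_{\fs\ft}\equiv\sum_{\fu\in T(\lambda)} r_{\fu\fs}(b)c_{\fu\ft}$ modulo the basis elements belonging to larger elements of $\mathcal P$, with scalars independent of $\ft$;
\item the linear map $c_{\fs\ft}\mapsto c_{\iota\ft,\iota\fs}$ is an anti-automorphism of $B$.
\end{itemize}
The basis is \textbf{cellular} if all of the maps $\iota$ are identities. Both notions are preserved by base change.

If $*$ is an anti-involution of $B$ and $\Delta,\Delta'$ are left $B$-modules, we make $\Delta\otimes_R\Delta'$ a bimodule by $b(x\otimes x')b'=bx\otimes b'^*x'$.

\begin{Lemma}\label{L:layers}
Let $R$ be an integral domain of characteristic zero and let $B=B_1\supseteq\dots\supseteq B_{m+1}=0$ be $*$-stable ideals. Suppose that for each $i$ there is a bimodule isomorphism
\[ B_i/B_{i+1}\cong\bigoplus_{j\in\Z/k_i\Z}\Delta_i^{(j)}\otimes_R\Delta_i^{(-j)} \]
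under which $*$ exchanges the tensor factors, where the $B$-modules $\Delta_i^{(j)}$ are $R$-free of a finite rank that depends only on $i$. Then $B$ is skew cellular. If $k_i\le2$ for all $i$ then $B$ is cellular.
\end{Lemma}

\begin{proof}
Order the pairs $(i,j)$ by declaring $(i,j)<(i',j')$ when $i<i'$, and set $\iota(i,j)=(i,-j)$. For fixed $i$, choose bases $\{a^{(j)}_\fs\}$ of the $\Delta_i^{(j)}$ with a common index set. The basis $\{a_\fs^{(j)}\otimes a_\ft^{(-j)}\}$ of $B_i/B_{i+1}$ is permuted by $*$, and it is enough to lift it to a subset of $B_i$ that is permuted by $*$. We do this by descending induction on $i$.

For an orbit of size two, lift one element and apply $*$. Now let $c$ lift a fixed element. Then $c^*-c\in B_{i+1}$ is negated by $*$. Since $*$ permutes a basis of $B_{i+1}$ and $2$ is not a zero divisor, $c^*-c=y-y^*$ for some $y\in B_{i+1}$. So $c+y$ is a lift fixed by $*$.
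\end{proof}

The behaviour of idempotents in the next proof is well known; compare \cite{KX}.

\begin{Lemma}\label{L:transport}
Let $\OO$ be a field or a complete discrete valuation ring, with field of fractions $L$. Let $B$ be a direct factor of a cellular $\OO$-algebra and let $e_+,e_-\in B$ be idempotents. Then there is an $\OO$-linear isomorphism $\Theta\colon e_+Be_-\to e_-Be_+$ such that $\Theta(e_+Ie_-)=e_-Ie_+$ for all of the following ideals $I$ of $B$:
\begin{itemize}
\item the powers of the Jacobson radical and the ideals generated by an idempotent;
\item if $L\otimes B$ is semisimple, the annihilators in $B$ of $(L\otimes B)$-modules.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $\theta$ be the cellular involution. Over a field the simple modules are self-dual with respect to $\theta$ \cite{GL}, so an idempotent $e$ and its image $\theta(e)$ have the same rank on every simple module. Hence they are conjugate. Conjugacy of idempotents lifts from the residue field to $\OO$. In particular, $\theta$ fixes every central idempotent, both over $\OO$ and over $L$. It follows that $\theta$ preserves $B$ and each listed ideal. Write $\theta(e_\pm)=y_\pm e_\pm y_\pm^{-1}$ with $y_\pm\in B^\times$, and set $\Theta(b)=y_-^{-1}\theta(b)y_+$.
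\end{proof}

\subsection{Hecke algebras}\label{SS:Hecke}
Let $P=\ZZ[X_1^{\pm1},\dots,X_n^{\pm1}]$, a unique factorisation domain. The \textbf{affine Hecke algebra} $\Haff$ is generated by $P$ and $T_1,\dots,T_{n-1}$, subject to the braid relations of the symmetric group $\Sym_n$ and
\[ (T_i-q)(T_i+1)=0,\qquad T_iX_iT_i=qX_{i+1},\qquad T_iX_j=X_jT_i\quad(j\ne i,i+1). \]
It is a free left $P$-module on $\{T_w\mid w\in\Sym_n\}$. Set $u_{(a-1)p+b}=\eps^bQ_a$ for $1\le a\le d$ and $0\le b<p$, and
\[ \Pi(X)=\prod_{l=0}^{\ell-1}(X-u_l)=\prod_{a=1}^d(X^p-Q_a^p). \]
The \textbf{Ariki--Koike algebra} $\HH=\Haff/\langle\Pi(X_1)\rangle$ has basis $X_1^{m_1}\cdots X_n^{m_n}T_w$, where $0\le m_i<\ell$ \cite{AK}. Both algebras have an anti-involution $*$ fixing each $T_i$ and $X_i$, and an automorphism $\sigma$ with $\sigma(T_i)=T_i$ and $\sigma(X_i)=\eps X_i$. These maps commute.

By definition $\Hp=\HH^\sigma$. It is spanned by the basis elements with $p\mid\sum m_i$. The projection
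\[ \av=\tfrac1p(1+\sigma+\dots+\sigma^{p-1}) \]
fixes or kills each basis element, so it maps $\HH$ onto $\Hp$ even if $p$ is not invertible. For a $\ZZ$-algebra $R$, the Hecke algebra of type $G(\ell,p,n)$ over $R$ is $R\otimes\Hp$. This equals $(R\otimes\HH)^\sigma$ if $R$ is a domain in which $\eps$ has order $p$. For $\ell=p=2$ and $Q_1=1$ it is the Iwahori--Hecke algebra of type $D_n$.

We number the components of an $\ell$-partition by $0\le l<\ell$. The node $\gamma$ in row $r$ and column $c$ of component $l$ has \textbf{position} $\pos(\gamma)=c-r+l/\ell\in\frac1\ell\Z$. Define $\con\colon\frac1\ell\Z\to\ZZ^\times$ by $\con(j+l/\ell)=q^ju_l$, for $j\in\Z$ and $0\le l<\ell$. For an $\ell$-partition $\lambda$ of $n$, let $\pos(\lambda)$ be the weakly decreasing sequence of the positions of its nodes. This sequence determines $\lambda$. Let $\Std(\lambda)$ be the set of standard $\lambda$-tableaux. For $\ft\in\Std(\lambda)$, let $\bi_\ft$ be the sequence of the positions of $1,\dots,n$ in $\ft$. Sequences of this form, of any length, are called \textbf{standard}.

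Let $F$ be the field of fractions of $\ZZ$. By \cite{AK}, $F\otimes\HH$ is split semisimple, and its simple modules $V_\lambda$ have bases $\{f_\ft\mid\ft\in\Std(\lambda)\}$ with
\[ X_kf_\ft=c_kf_\ft,\qquad
T_kf_\ft=\frac{(q-1)c_{k+1}}{c_{k+1}-c_k}f_\ft+\frac{qc_{k+1}-c_k}{c_{k+1}-c_k}f_{s_k\ft}. \]
Here $(c_1,\dots,c_n)=\con(\bi_\ft)$, $s_k=(k,k+1)$, and $f_{s_k\ft}=0$ if $s_k\ft$ is not standard. The same holds over any field in which the values of $\con$ stay distinct. The $V_\lambda$ are distinguished by the action of the symmetric Laurent polynomials.

Give $V_\lambda$ the bilinear form for which the $f_\ft$ are orthogonal and
\[ \langle f_\ft,f_\ft\rangle=\prod_{i<j}\frac{qc_j-c_i}{c_j-c_i}, \]
omitting the fractions whose numerator or denominator is zero. The formulas above give $\langle hx,y\rangle=\langle x,h^*y\rangle$ for $h\in\HH$. Let $\sigma$ act on nodes, $\ell$-partitions and tableaux by moving the component with parameter $u_l$ to the one with parameter $\eps^{-1}u_l$. Then $S\colon f_\ft\mapsto f_{\sigma\ft}$ is an isometry of $\bigoplus_\lambda V_\lambda$, with $S^p=1$ and $Sh=\sigma(h)S$. So the forms give a bimodule isomorphism
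\begin{equation}\label{E:Wedderburn}
F\otimes\HH\cong\bigoplus_\lambda V_\lambda\otimes V_\lambda,
\end{equation}
under which $*$ exchanges the tensor factors and $\sigma$ becomes $S\otimes S$.

\section{Chambers and cellular bases of the Ariki--Koike algebras}\label{S:basis}

This section constructs a cellular basis of $\HH$. Up to conventions and the coefficient ring, the category and the basis are Webster's \cite[\S2]{Webster}. We give full proofs, because we work over $\ZZ$ and need the category again in Section~\ref{S:positive}. We describe morphisms by divisibility conditions, in the spirit of \cite{GKV}, rather than by diagrams.

\subsection{Walls and morphisms}
In $\operatorname{Frac}(P)\rtimes\Sym_n$ set $\partial_{ij}=(X_i-X_j)^{-1}(1-(i,j))$ and $\partial_i=\partial_{i,i+1}$. The nil-Hecke algebra $\NH$ is the subalgebra generated by $P$ and the $\partial_i$. It contains $\Sym_n$ and is a free left $P$-module on $\{\partial_w\mid w\in\Sym_n\}$. We have $\partial_i^2=0$ and $\partial_i\phi=s_i(\phi)\partial_i+\partial_i(\phi)$ for $\phi\in P$. The anti-involution $\dagger$ that fixes $P$ and sends $w$ to $\operatorname{sgn}(w)w^{-1}$ fixes each $\partial_i$, so it preserves $\NH$.

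A \textbf{wall} in $\mathbb R^n$ is a hyperplane of one of the following forms:
\[ x_i-x_j=1,\ \text{with label }X_i-qX_j;\qquad x_i=l/\ell\ \ (0\le l<\ell),\ \text{with label }X_i-u_l. \]
Its positive side is where the left side of its equation is the larger. The labels are pairwise non-associate primes in $P$. A \textbf{chamber} is a component of the complement of the walls. A \textbf{mirror} is a hyperplane $x_i=x_j$. From now on ``hyperplane'' means wall or mirror, and a point is \textbf{generic} if it lies on no hyperplane.

For generic $x$, let $g_x$ be the product of the labels of the walls that have $x$ on their positive side. Then $w(g_x)=g_{wx}$. Set $\pi(y,x)=g_y/\gcd(g_x,g_y)$, a product of labels. Define a category, whose objects are the generic points, by letting the morphisms from $x$ to $y$ be
\[ \W(y,x)=\NH\cap g_y\NH g_x^{-1}. \]
Each $w\in\Sym_n$ is an isomorphism $x\to wx$, and $1$ is an isomorphism between points of the same chamber. The rule $a^*=g_xa^\dagger g_y^{-1}$ maps $\W(y,x)$ to $\W(x,y)$ and is an anti-involution of the category.

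A path between generic points is \textbf{taut} if it crosses the hyperplanes one at a time and crosses none twice. Say that $z$ is \textbf{between} $x$ and $y$ if no hyperplane separates $z$ from both. In this case there is a taut path from $x$ to $y$ through $z$. A taut path from $x$ to $y$ defines $b(y,x)\in\W(y,x)$, the composite of one morphism for each crossing:
\begin{itemize}
\item the label, when a wall is crossed towards its positive side;
\item $1$, when a wall is crossed towards its negative side;
\item $\partial_{ij}$, when the mirror $x_i=x_j$ with $i<j$ is crossed.
\end{itemize}
The last is a morphism because the polynomial $g$ is fixed by $(i,j)$ near the crossing point.

\begin{Lemma}\label{L:basis}
For any choice of taut paths, $\{b(y,wx)w\mid w\in\Sym_n\}$ is a basis of $\W(y,x)$ as a left $P$-module. If $x$ and $y$ have decreasing coordinates then $b(y,wx)w$ is a product of elements of $P$ and operators $\partial_i$, whose indices form a reduced word for $w$, and it lies in
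\begin{equation}\label{E:leading}
\pm\pi(y,wx)\partial_w+\sum_{w'\text{ shorter than }w}P\partial_{w'}.
\end{equation}
In this case any elements of $\W(y,x)$ of the form \eqref{E:leading}, one for each $w$, are a basis.
\end{Lemma}

\begin{proof}
Multiplying by permutations, we may assume that $x$ and $y$ are decreasing. The Weyl chambers visited by a taut path from $wx$ to $y$ form a minimal gallery. Move each of them to the decreasing one by a permutation and use $\partial_is_i=-\partial_i$. This gives the product expression, and moving the polynomials to the left gives \eqref{E:leading}.

Elements of the form \eqref{E:leading} are linearly independent. Let $a=\sum h_w\partial_w\in\W(y,x)$ and take $w$ of maximal length with $h_w\ne0$. The coefficient of $\partial_w$ in $g_y^{-1}ag_x\in\NH$ is $h_wg_{wx}/g_y$, so $\pi(y,wx)$ divides $h_w$. We can therefore cancel this term and continue by induction.
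\end{proof}

Let $\omega=(-2,-4,\dots,-2n)$, so that $g_\omega=\prod_{i<j}(X_i-qX_j)$. The polynomial representation of $\Haff$ induced from the sign character is given by
\begin{equation}\label{E:T}
T_i\longmapsto(X_i-qX_{i+1})\partial_i-1.
\end{equation}
Since $s_i$ fixes $g_\omega/(X_i-qX_{i+1})$, this operator lies in $\W(\omega,\omega)$ and is fixed by $*$. The image of $T_w$ has the form \eqref{E:leading}. So Lemma~\ref{L:basis} identifies $\Haff$ with $\W(\omega,\omega)$, compatibly with $*$.

\subsection{Chambers}

\begin{Lemma}\label{L:unbounded}
If the chamber of $z$ is not bounded above then $\W(\omega,z)\W(z,\omega)$ has zero image in $\HH$.
\end{Lemma}

\begin{proof}
The chamber contains a ray from $z$ whose direction has $k\ge1$ positive coordinates. After permuting, we may assume that these are the first $k$ coordinates and that $z$ is decreasing. Then $z$ is on the positive side of the walls $x_i=l/\ell$ and $x_i-x_j=1$ whenever $i\le k<j$.

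Write $w\in\Sym_n$ as $w'w''$, where $w'\in\Sym'=\Sym_k\times\Sym_{n-k}$ and $w''$ is shortest in $\Sym'w$. A wall separating $w\omega$ from $w'\omega$ involves two indices $i\le k<j$, so it does not separate $w'\omega$ from $z$. Hence $b(z,w'\omega)w'\,T_{w''}$ has the form \eqref{E:leading}. By Lemma~\ref{L:basis}, the elements $a_{w'}=b(z,w'\omega)w'$ generate $\W(z,\omega)$ as a right $\Haff$-module. So it is enough to consider products $a^*a'$, where $a$ and $a'$ are among the $a_{w'}$.

Let $P'$ be obtained from $P$ by inverting all $X_i-X_j$ and $X_i-qX_j$, for $i\ne j$. The algebra $\NH'=P'\rtimes\Sym'$ is free over $P'$ on $\{T_w\mid w\in\Sym'\}$. The element $\Phi=\Pi(X_1)\cdots\Pi(X_k)$ is central in $\NH'$ and divides $g_z$. We have $a^*\in\NH'$ and $a'\in g_z\NH'g_\omega^{-1}\subseteq\Phi\NH'$. Therefore the coefficients of $a^*a'\in\Haff$ in the basis $\{T_w\}$ lie in $P\cap\Phi P'=\Phi P$. They vanish in $\HH$.
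\end{proof}

Order $\mathbb R^n$ coordinatewise. Every half-space bounded by one of our hyperplanes is closed under coordinatewise maxima. So if a chamber is bounded above then its closure has a greatest element, which we call its \textbf{apex}. The apex lies in $(\frac1\ell\Z)^n$, because otherwise its coordinates outside $\frac1\ell\Z$ could all be increased by the same small amount.

For $v,v'\in(\frac1\ell\Z)^n$ write $v\unlhd v'$ if $v\le wv'$ for some $w\in\Sym_n$. This is a partial order on $\Sym_n$-orbits, and $\lhd$ denotes the strict order. Write $\lambda\unlhd\mu$ if $\pos(\lambda)\unlhd\pos(\mu)$. Let $\I^{\rhd v}$ be the ideal of the category generated by the identity morphisms of the points whose chamber either is not bounded above or has apex $\rhd v$.

Fix $0<\eta<1/(4n\ell)$. For $\bi\in(\frac1\ell\Z)^n$ set
\[ z(\bi)=(i_1-\eta,\ i_2-2\eta,\ \dots,\ i_n-n\eta), \]
and let $1_\bi$ be the identity morphism of $z(\bi)$. A chamber with apex $v$ contains points $x<v$, arbitrarily close to $v$, for which the differences $v_k-x_k$ are distinct. Sorting these differences shows that, up to a permutation, the chamber contains $z(\bi)$ for some rearrangement $\bi$ of $v$.

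The next proof is a version of the Okounkov--Vershik argument \cite{OV}.

\begin{Lemma}\label{L:words}
Let $\bi$ be a rearrangement of $v$. Modulo $\I^{\rhd v}$, we have $X_k1_\bi\equiv\con(i_k)1_\bi$ for all $k$, and $1_\bi\equiv0$ unless $\bi$ is standard.
\end{Lemma}

\begin{proof}
We first record four local facts.

(a) If $i_j-i_{j+1}\ne\pm1$ then $s_j$ is an isomorphism $z(\bi)\to z(s_j\bi)$.

(b) If $i_j-i_{j+1}=\pm1$ then exactly one hyperplane separates $z(\bi)$ from $s_jz(s_j\bi)$. It is a wall whose label is a unit multiple of $\con(i_{j+1})X_j-\con(i_j)X_{j+1}$. Crossing this wall and returning shows that the label kills $1_\bi$, modulo $\I^{\rhd v}$, if $1_{s_j\bi}\equiv0$.

(c) If $i_j=i_{j+1}$ and $X_j1_\bi\equiv\con(i_j)1_\bi$ then $1_\bi\equiv0$. Indeed, $\partial_j$ is an endomorphism of $z(\bi)$, and $\partial_j=\partial_jX_j\partial_j\equiv\con(i_j)\partial_j^2=0$. Hence $1=\partial_jX_j-X_{j+1}\partial_j\equiv0$.

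(d) If $i_j=i_{j+2}=i_{j+1}\pm1$ and $1_{s_j\bi}\equiv1_{s_{j+1}\bi}\equiv0$ then $1_\bi\equiv0$. To see this, consider the two walls given by (b) at $j$ and $j+1$. The point $z(\bi)$ is on the positive side of one, with label $L$, and on the negative side of the other, with label $L'$. The transposition $(j,j+2)$ exchanges $L$ and $L'$, and it fixes the polynomial $g$ of the chamber beyond each wall. So $L\partial_{j,j+2}$ and $\partial_{j,j+2}L'$ factor through these two chambers. Their difference is the unit $\pm\partial_{j,j+2}(L')\in\{\pm1,\pm q\}$.

We now prove by induction on $k$, for all $\bi$ at once, that $X_j1_\bi\equiv\con(i_j)1_\bi$ for $j\le k$, and that $1_\bi\equiv0$ unless $(i_1,\dots,i_k)$ is standard.

For $k=1$, increase the first coordinate of $z(\bi)$ to $i_1+\eta$. The chamber reached has $\bi$ in its closure but does not lie below $\bi$, so its identity morphism is in $\I^{\rhd v}$. If $0\le i_1<1$ then we crossed one wall, with label $X_1-\con(i_1)$. Otherwise we crossed none. This proves the case $k=1$.

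Let $k>1$. By induction, (c) and (d), we have $1_\bi\equiv0$ whenever $(i_1,\dots,i_k)$ has consecutive entries $(i,i)$ or $(i,i\pm1,i)$. We may assume that $(i_1,\dots,i_{k-1})$ comes from a standard tableau, of shape $\mu$ say. By (a), we may replace it with any other standard $\mu$-tableau. Set $i=i_k$.

Suppose that $\mu$ has no addable node at position $i$. If $\mu$ has no node at position $i$ then it has none at $i\pm1$, and $i\notin[0,1)$. By (a) we can move $i$ to the front, so $1_\bi\equiv0$. Otherwise let $(r,c)$ be the last node of $\mu$ at position $i$. One of $(r+1,c)$ and $(r,c+1)$ is missing from this component of $\mu$, say the first; the other case is symmetric. Choose a $\mu$-tableau that ends with the nodes $(r,c),(r,c+1),\dots$ of row $r$. Moving $i_k$ to the left by (a) produces $(i,i)$ or $(i,i+1,i)$, so again $1_\bi\equiv0$.

Finally, suppose that $(i_1,\dots,i_k)$ is standard. If $i_{k-1}-i_k\ne\pm1$ then the claim for $X_k$ follows from (a) and induction. Otherwise the first $k-1$ entries of $s_{k-1}\bi$ are not standard, because the positions of two addable nodes never differ by $1$. The claim then follows from (b).
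\end{proof}

\subsection{The cellular basis}
Let $z_\lambda$ be the decreasing rearrangement of $z(\bi_\ft)$, for some $\ft\in\Std(\lambda)$. Its coordinates are indexed by the nodes of $\lambda$. Nodes on equal or adjacent diagonals of a component occur in the same order in every standard tableau, so no hyperplane separates the points given by different choices of $\ft$.

Each $w\in\Sym_n$ corresponds to a $\lambda$-tableau $\fs$, not necessarily standard, such that the coordinate of $w\omega$ at the node $\gamma$ is $-2\fs(\gamma)$. Choose a taut path and set $b_\fs=b(z_\lambda,w\omega)w$. For $\fs,\ft\in\Std(\lambda)$, let $c^\lambda_{\fs\ft}$ be the image of $b_\fs^*b_\ft$ in $\HH$.

\begin{Theorem}[{cf.\ Webster \cite{Webster}}]\label{T:Webster}
The elements $c^\lambda_{\fs\ft}$ form a cellular basis of $\HH$ with respect to $\unlhd$ and $*$. If the chamber of $z$ has apex $v$, then the image of $\W(\omega,z)\W(z,\omega)$ lies in the span of the $c^\mu_{\fs\ft}$ with $\pos(\mu)\unrhd v$.
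\end{Theorem}

\begin{proof}
We claim that, modulo $\I^{\rhd\pos(\lambda)}$, the $b_\fs$ with $\fs$ standard span $\W(z_\lambda,\omega)$ over $\ZZ$. By Lemmas~\ref{L:basis} and~\ref{L:words}, it is enough to find, for each non-standard $\fs$, a path for which $b_\fs\equiv0$. Take nodes $\gamma,\gamma'$, with $\gamma'$ immediately to the right of or below $\gamma$, such that $\fs(\gamma)>\fs(\gamma')$. There is a standard $\ft$ with $\ft(\gamma)=j$ and $\ft(\gamma')=j+1$ for some $j$. The wall given by fact (b) above, for $\bi_\ft$ and $j$, separates $z_\lambda$ from $w\omega$. Hence a rearrangement of $z(s_j\bi_\ft)$ lies between $w\omega$ and $z_\lambda$. As $s_j\bi_\ft$ is not standard, a path through this point gives $b_\fs\equiv0$. This proves the claim.

Now let $z$ have apex $v$. By Lemma~\ref{L:words}, either the identity of $z$ lies in $\I^{\rhd v}$, or $z\cong z_\lambda$ where $\pos(\lambda)$ is a rearrangement of $v$. The second assertion follows from the claim and Lemma~\ref{L:unbounded}, by descending induction on the finitely many apexes.

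Taking $z=\omega$ shows that the $c^\lambda_{\fs\ft}$ span $\HH$. There are $\ell^nn!$ of them, so they form a basis. Clearly $(c^\lambda_{\fs\ft})^*=c^\lambda_{\ft\fs}$. The multiplication rule follows by applying the claim to $b_\fs h^*$, for $h\in\Haff$.
\end{proof}

Let $\Delta_\lambda$ be the cell module, with its basis $\{a_\fs\}$. Symmetric Laurent polynomials are central in $\NH$, so by Lemma~\ref{L:words} they act on $\Delta_\lambda$ by evaluation at $\con(\pos(\lambda))$. We can therefore regard $\Delta_\lambda$ as a lattice in $V_\lambda$. The theory of cellular algebras \cite{GL} then gives the following.

\begin{Corollary}\label{C:action}
The element $c^\lambda_{\fs\ft}$ kills $V_\mu$ unless $\mu\unrhd\lambda$. It acts on $V_\lambda$ as $\rho_\lambda\,a_\fs\otimes a_\ft$, where $\rho_\lambda\in F^\times$ depends only on $\lambda$. If a set $\mathcal U$ of $\ell$-partitions is closed upwards, then the $c^\lambda_{\fs\ft}$ with $\lambda\in\mathcal U$ span the annihilator in $\HH$ of $\bigoplus_{\mu\notin\mathcal U}V_\mu$.
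\end{Corollary}

\begin{proof}
The first statement holds for any cellular basis. The second holds because the invariant form on $V_\lambda$ is unique up to a scalar. For the third, the span is contained in the annihilator, has the same rank, and is a direct summand of the $\ZZ$-module $\HH$.
\end{proof}

\section{A skew cellular structure on $\Hp$}\label{S:positive}

The basis of Theorem~\ref{T:Webster} is not stable under $\sigma$, and neither is its order. This section passes to a coarser filtration that is stable, and computes the fixed points of its layers.

\subsection{Families}
For $v\in(\frac1\ell\Z)^n$ set $\bar v=(\lfloor dv_1\rfloor,\dots,\lfloor dv_n\rfloor)$, and call the sum of the entries of $\bar v$ the \textbf{height} of $v$. A node on diagonal $j$ of a component with parameter $\eps^bQ_a$ contributes the entry $dj+a-1$, whatever the value of $b$. A \textbf{family} is a class of $\ell$-partitions $\lambda$ with the same sequence $\overline{\pos(\lambda)}$. Families are stable under $\sigma$.

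List the families $\F_1,\F_2,\dots$ by weakly increasing height. If $\lambda\lhd\mu$ lie in different families then $\mu$ has the greater height. So the $c^\lambda_{\fs\ft}$ with $\lambda\in\F_i\cup\F_{i+1}\cup\cdots$ span an ideal $J_i$. By Corollary~\ref{C:action}, $J_i$ is stable under $*$, $\sigma$ and $\av$.

Fix $\F=\F_i$ and set $M=J_i/J_{i+1}$. By \eqref{E:Wedderburn} and Corollary~\ref{C:action},
\[ M\subseteq\bigoplus_{\nu\in\F}V_\nu\otimes V_\nu. \]
The map $\av$ preserves $M$, and it shows that $J_i^\sigma/J_{i+1}^\sigma=M^\sigma$.

Let $\bar v$ be the sequence defining $\F$ and let $\Sym_\F$ be its stabiliser, a Young subgroup of $\Sym_n$. For $\phi\in P$ and $\nu\in\F$, let $\phi(\nu)\in\ZZ$ be the value of $\phi$ at $\con(\pos(\nu))$.

\begin{Proposition}\label{P:operator}
Let $\phi\in P^{\Sym_\F}$. The operator that multiplies each $V_\nu\otimes V_\nu$ by $\phi(\nu)$ preserves $M$.
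\end{Proposition}

\begin{proof}
Let $\lambda,\nu\in\F$ and $\fs,\ft\in\Std(\lambda)$. By Lemma~\ref{L:words} and Theorem~\ref{T:Webster}, the image of $b_\fs^*\phi b_\ft$ lies in $J_i$. We show that it acts on $V_\nu$ as $\phi(\nu)c^\lambda_{\fs\ft}$.

Consider the basis $\{b(z_\lambda,wz_\nu)w\}$ of $\W(z_\lambda,z_\nu)$. If $w\in\Sym_\F$ then the basis element commutes with $\phi$, by the product expression in Lemma~\ref{L:basis}.

Suppose that $w\notin\Sym_\F$. The point $\max(z_\lambda,wz_\nu)$ lies in each of our open half-spaces that contains both $z_\lambda$ and $wz_\nu$. So we may take the path through a generic point $z$ very close to it. If the chamber of $z$ has an apex $v'$, then $v'\ge\max(\pos(\lambda),w\pos(\nu))$, because $v'\in(\frac1\ell\Z)^n$ and $\eta$ is small. As $w\bar v\ne\bar v$, the height of $v'$ exceeds that of $\F$. By Lemma~\ref{L:unbounded}, Theorem~\ref{T:Webster} and Corollary~\ref{C:action}, every endomorphism of $\omega$ that factors through $z$ kills $V_\nu$.

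Now let $\fu,\fv\in\Std(\nu)$ and expand $b_\ft b_\fu^*$ in this basis. As operators on $V_\nu$,
\[ (b_\fs^*\phi b_\ft)(b_\fu^*b_\fv)=b_\fs^*b_\ft b_\fu^*\,\phi\,b_\fv=\phi(\nu)\,c^\lambda_{\fs\ft}c^\nu_{\fu\fv}, \]
where the second equality uses Lemma~\ref{L:words}. The $c^\nu_{\fu\fv}$ span $\operatorname{End}_F(V_\nu)$, so the result follows.
\end{proof}

\subsection{Proof of skew cellularity}

\begin{Theorem}\label{T:positive}
The algebra $\Hp$ is skew cellular with respect to $*$. It is cellular if $\gcd(p,n)\le2$.
\end{Theorem}

\begin{proof}
It is enough to filter each $M^\sigma$ by $*$-stable sub-bimodules whose quotients are as in Lemma~\ref{L:layers}, with every $k_i$ dividing $\gcd(p,n)$. We use Swan's theorem \cite{Swan} that finitely generated projective modules over a Laurent polynomial ring over a principal ideal domain are free.

\smallskip\noindent\textbf{Case 1.} $p\in\Bbbk^\times$. The coefficients of $\prod_{\bar v_k=dj+a-1}(Y-X_k)$ lie in $P^{\Sym_\F}$. At $\nu$ this polynomial becomes $\prod_b(Y-\eps^bq^jQ_a)^{m_b}$, where $m_b$ is the number of nodes on diagonal $j$ of the component with parameter $\eps^bQ_a$. The differences of distinct powers of $\eps$ are units. So these polynomials determine $\nu$, even modulo a maximal ideal of $\ZZ$. Hence the kernels of the evaluations $\phi\mapsto\phi(\nu)$ are pairwise comaximal in $P^{\Sym_\F}$. By the Chinese remainder theorem and Proposition~\ref{P:operator},
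\[ M=\bigoplus_{\lambda\in\F}M_\lambda,\qquad\text{where }M_\lambda=M\cap(V_\lambda\otimes V_\lambda). \]
Projecting the $c^\lambda_{\fs\ft}$ shows that $M_\lambda\supseteq\rho_\lambda\,\Delta_\lambda\otimes\Delta_\lambda$. Equality holds by Corollary~\ref{C:action}, applied to the union of $\{\mu\mid\mu\unrhd\lambda\}$ and the families after $\F$.

Let $o$ be the size of the $\sigma$-orbit of $\lambda$ and set $k=p/o$. Then $\sigma^o$ permutes the nodes of $\lambda$ in orbits of size $k$, so $k$ divides $\gcd(p,n)$. The bimodule $M^\sigma$ is isomorphic to the direct sum of the $M_\lambda^{\sigma^o}$, over orbit representatives $\lambda$. Since $S^o\otimes S^o$ preserves $\Delta_\lambda\otimes\Delta_\lambda$, the squares of the matrix entries of $S^o$ lie in $\ZZ$. As $\ZZ$ is integrally closed, $S^o$ preserves $\Delta_\lambda$.

We now decompose into eigenspaces, as in the Clifford theory of \cite[\S2.4]{HMR}. Write $\Delta_\lambda=\bigoplus_{j\in\Z/k\Z}\Delta^{(j)}$, where $S^o$ acts on $\Delta^{(j)}$ by $\eps^{oj}$. The summands are $\Hp$-modules. They are $\ZZ$-free by Swan's theorem, and they have the same rank because $X_1$ maps $\Delta^{(j)}$ bijectively to $\Delta^{(j+1)}$. Finally,
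\begin{equation}\label{E:eigen}
M_\lambda^{\sigma^o}\cong\bigoplus_{j\in\Z/k\Z}\Delta^{(j)}\otimes\Delta^{(-j)},
\end{equation}
as required.

\smallskip\noindent\textbf{Case 2.} $p=2$. By base change we may assume that $\Bbbk=\Z$. For $y=dj+a-1$ and $\nu\in\F$, let $\delta_y(\nu)=m_1-m_0$, with $m_b$ as in Case~1. This integer has the same parity as the multiplicity of $y$ in $\bar v$, and it is zero for large $y$. In any partition, the length of diagonal $j$ minus that of diagonal $j+1$ lies in $\{0,1\}$ if $j\ge0$, and in $\{0,-1\}$ if $j<0$. Therefore
\begin{equation}\label{E:step}
|\delta_y(\nu)-\delta_{y+d}(\nu)|\le1.
\end{equation}

Suppose first that every multiplicity in $\bar v$ is even. By \eqref{E:step} all $\delta_y$ vanish on $\F$. So $\F=\{\lambda\}$ with $\sigma\lambda=\lambda$, and $M=\rho_\lambda\,\Delta_\lambda\otimes\Delta_\lambda$. As in Case~1, $S$ preserves $\Delta_\lambda$. Since $\av$ preserves $M$, we have $S\otimes S\equiv1\pmod2$. The ring $\ZZ/2\ZZ$ is a domain, so $S$ is congruent to a scalar whose square is $1$. That is, $S\equiv1\pmod 2$. Hence $\frac12(1\pm S)$ preserve $\Delta_\lambda$, and we obtain \eqref{E:eigen} with $k=2$ exactly as before.

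Otherwise let $y=dj+a-1$ be the largest entry of $\bar v$ with odd multiplicity. (This choice is modelled on the use of an extreme entry of a symbol in type $D$; compare \cite[\S4.6]{Lusztig}.) By \eqref{E:step}, $\delta_{y+d}(\nu)=0$ and $\delta_y(\nu)=\pm1$ for all $\nu\in\F$. The polynomial
\[ -(q^jQ_a)^{-1}\sum_{\bar v_k=y}X_k\in P^{\Sym_\F} \]
takes the value $\delta_y(\nu)$ at $\nu$. Let $Z$ be the operator on $M$ that it defines by Proposition~\ref{P:operator}.

Set $\F^\pm=\{\nu\in\F\mid\delta_y(\nu)=\pm1\}$, so that $\sigma$ exchanges $\F^+$ and $\F^-$. Let $M^+$ consist of the elements of $M$ supported on $\F^+$. Then
\[ 1+Z\colon M^\sigma\longrightarrow M^+\qquad\text{and}\qquad\av\colon M^+\longrightarrow M^\sigma \]
are mutually inverse maps of $\Hp$-bimodules, and they commute with $*$.

A member of $\F^+$ has one more node at positions $\ge j+(2a-1)/\ell$ than a member of $\F^-$ has. So $\F^+$ is closed upwards in $\F$. By Corollary~\ref{C:action}, the $c^\lambda_{\fs\ft}$ with $\lambda\in\F^+$ give a basis of $M^+$. Hence $M^\sigma\cong M^+$ has a $*$-stable filtration with quotients $\Delta_\lambda\otimes\Delta_\lambda$, for $\lambda\in\F^+$. These have the required form, with $k=1$.
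\end{proof}

Corollary~\ref{C:D} follows by taking $p=2$ and $\Bbbk=\Z$, and specialising.

\subsection{The graded case}
Let $\mathscr R$ be the cyclotomic KLR algebra of \cite[\S3.2]{HMR}, over an integral domain $R$ as in that section. The KLR algebra of type $G(\ell,p,n)$ is $\mathscr R^\sigma$. Over a field it is isomorphic to the Hecke algebra with the same parameters \cite{Rostam}.

It is proved in \cite[\S5.2]{HMR} that $\mathscr R$ has a graded cellular basis $\{C_{\fs\ft}\}$, indexed by pairs of standard tableaux, such that $\sigma(C_{\fs\ft})=C_{\sigma\fs,\sigma\ft}$. Here $\sigma$ permutes the components in cycles of length $p$, and it preserves the cell order and the degrees of tableaux. When $R$ contains $\eps$ and $1/p$, the next result is immediate from this and \cite[\S2.3]{HMR}.

\begin{Proposition}\label{P:graded}
If $\gcd(p,n)\le2$ then $\mathscr R^\sigma$ is graded cellular, whether or not $p$ is invertible in $R$.
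\end{Proposition}

\begin{proof}
The distinct orbit sums $\bar C_{\fs\ft}=\sum_{j=0}^{p-1}\sigma^j(C_{\fs\ft})$ form a homogeneous basis of $\mathscr R^\sigma$. For $a\in\mathscr R^\sigma$ we have $a\bar C_{\fs\ft}\equiv\sum_\fu r_{\fu\fs}(a)\bar C_{\fu\ft}$, modulo terms from higher orbits of $\ell$-partitions. Choose one $\lambda$ in each orbit. Its stabiliser has order dividing $\gcd(p,n)$.

If the stabiliser is trivial, the $\bar C_{\fs\ft}$ with $\fs,\ft\in\Std(\lambda)$ form one cell. Otherwise it is generated by an involution $\tau$. Let $\fs,\ft$ run over representatives of the $\tau$-orbits on $\Std(\lambda)$, and take a lower cell $\{\bar C_{\fs\ft}\}$ and an upper cell $\{\bar C_{\fs\ft}+\bar C_{\fs,\tau\ft}\}$. Since $\bar C_{\tau\fu,\ft}=\bar C_{\fu,\tau\ft}$, the multiplication rule holds with coefficients $r_{\fu\fs}(a)-r_{\tau\fu,\fs}(a)$ and $r_{\fu\fs}(a)+r_{\tau\fu,\fs}(a)$, respectively. The same identity shows that $*$ exchanges $\fs$ and $\ft$ in both cells.
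\end{proof}

\section{Hecke algebras that are not cellular}\label{S:negative}

This section describes a direct factor of the Hecke algebra at an $n$th root of unity, and shows that it violates Lemma~\ref{L:transport}. Throughout, $n\ge3$ and $K$ is a field containing $Q_1,\dots,Q_d\ne0$ and roots of unity $\eps$ and $\xi$ of orders $p$ and $n$. We work over $\OO=K$ with $q=\xi$, or over $\OO=K[[\varpi]]$ with $q=\xi(1-\varpi)$.

\subsection{A direct factor with distinct residues}\label{SS:block}
A \textbf{word} is an ordering $\bi=(i_1,\dots,i_n)$ of $\Z/n\Z$. Set
\[ \Sigma(\bi)=\{c\in\Z/n\Z\mid c\text{ precedes }c+1\text{ in }\bi\}. \]
The sets that arise are exactly the non-empty proper subsets of $\Z/n\Z$. Let $D(\bi,\bj)$ be the symmetric difference of $\Sigma(\bi)$ and $\Sigma(\bj)$, and set $\dist(\bi,\bj)=|D(\bi,\bj)|$.

The subalgebra of $\OO\otimes\HH$ generated by the $X_k$ is a product of local rings. Let $e(\bi)$ be the identity of the factor in which each $X_k$ has residue $Q_1\xi^{i_k}$, or $0$ if there is no such factor. The sum $E=\sum_\bi e(\bi)$ is central, because it is the idempotent attached to a maximal ideal of the symmetric Laurent polynomials. Set $A=E(\OO\otimes\HH)$.

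Let $\Gamma\subseteq\Z/n\Z$ be the subgroup of order $\gcd(p,n)$. We let $g\in\Gamma$ act as the power of $\sigma$ that sends $X_k$ to $\xi^{-g}X_k$. It sends $e(\bi)$ to $e(\bi+g)$, where $g$ is added to every entry. The other powers of $\sigma$ send $E$ to idempotents orthogonal to $E$. Hence
\[ B=A^\Gamma \]
is isomorphic to a direct factor of $\OO\otimes\Hp$. We will use that taking the Jacobson radical commutes with taking fixed points under a finite group of invertible order \cite{Montgomery}.

For $c\in\Z/n\Z$ let $Y_c=\sum_\bi X_{k}e(\bi)$, where in each summand $k$ is the place of $c$ in $\bi$. Set $\beta_c=1-qY_cY_{c+1}^{-1}$. The next lemma is a simple case of the normalisation of intertwiners that underlies \cite{BK,Rostam}.

\begin{Lemma}\label{L:psi}
The $Y_c$ are central in $A$. There are elements $\psi_{\bi,\bj}$ such that $e(\bi)Ae(\bj)=\OO[Y^{\pm1}]\psi_{\bi,\bj}$, $\psi_{\bi,\bi}=e(\bi)$, $g(\psi_{\bi,\bj})=\psi_{\bi+g,\bj+g}$ for $g\in\Gamma$, and
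\begin{equation}\label{E:psi}
\psi_{\bi,\bj}\psi_{\bj,\bk}=\psi_{\bi,\bk}\prod_{c\in D(\bi,\bj)\cap D(\bj,\bk)}\beta_c.
\end{equation}
\end{Lemma}

\begin{proof}
For $w\in\Sym_n$ set
\[ \varphi_w=\Bigl(\prod_{a<b,\ w^{-1}(a)>w^{-1}(b)}(1-qX_bX_a^{-1})\Bigr)w. \]
The product is a unit multiple of $\pi(\omega,w\omega)$, so $\varphi_w\in\W(\omega,\omega)=\Haff$. It has degree zero in the $X_k$, so $\sigma$ fixes it. Also $\varphi_wX_k=X_{w(k)}\varphi_w$. Hence, for $\bi=w\bj$, the element $\varphi_{\bi,\bj}=\varphi_we(\bj)$ lies in $e(\bi)Ae(\bj)$ and commutes with the $Y_c$.

Write $\beta_{c,c'}=1-qY_{c'}Y_c^{-1}$. The factors of $\varphi_{\bi,\bj}$ are the $\beta_{c,c'}$ such that $c$ precedes $c'$ in $\bi$ but not in $\bj$. Multiplying the $\varphi_w$ in $\NH$ gives $\varphi_{\bi,\bj}\varphi_{\bj,\bk}=\varphi_{\bi,\bk}\prod\beta_{c,c'}\beta_{c',c}$, where the product is over the pairs $\{c,c'\}$ whose order in $\bj$ differs from their order in both $\bi$ and $\bk$. The element $\beta_{c,c'}$ is invertible in $A$ unless $c=c'+1$. Define $\psi_{\bi,\bj}$ by dividing $\varphi_{\bi,\bj}$ by its factors with $c\ne c'+1$. This gives \eqref{E:psi} and the formula for the action of $\Gamma$.

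By \eqref{E:T}, $X_i\varphi_{s_i}=X_i-qX_{i+1}-(X_i-X_{i+1})(T_i+1)$, and $X_i-X_{i+1}$ is invertible in $A$. So the $Y_c^{\pm1}$ and the $\psi_{\bi,\bj}$ generate $A$. The remaining assertions follow.
\end{proof}

Write $[a]=\sum_{g\in\Gamma}g(a)$. As $\Gamma$ acts freely on words, $[a][a']=[aa']$ whenever $a\in e(\bi)Ae(\bj)$ and $a'\in e(\bj)Ae(\bk)$. For the same reason, $a\mapsto[a]$ is an isomorphism
\begin{equation}\label{E:orbits}
\bigoplus_{g\in\Gamma}e(\bi)Ae(\bj+g)\xrightarrow{\ \sim\ }[e(\bi)]\,B\,[e(\bj)].
\end{equation}

\subsection{Proof of Theorem~\ref{T:field}}
Take $\OO=K$ and suppose that $K\otimes\Hp$ is cellular.

\smallskip\noindent\textbf{Step 1: the radical.} Let $\mathfrak m$ be the ideal of the central subalgebra $K[Y^{\pm1}]$ generated by the nilpotent elements $Y_c-Q_1\xi^c$. It contains each $\beta_c$. Let $A_t$ be the sum of the spaces $\mathfrak m^h\psi_{\bi,\bj}$ with $2h+\dist(\bi,\bj)\ge t$, and set $B_t=A_t^\Gamma$. By \eqref{E:psi}, $A_sA_t\subseteq A_{s+t}$ and $A/A_1$ is a product of matrix algebras. So $\rad A=A_1$ and $\rad B=B_1$.

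Since $n\ge3$, we can pass from $\Sigma(\bi)$ to $\Sigma(\bj)$ in $\dist(\bi,\bj)$ steps, each adding or removing one element, through non-empty proper subsets. Hence
\begin{equation}\label{E:radical}
[\psi_{\bi,\bj}]\in(\rad B)^{\dist(\bi,\bj)}.
\end{equation}

\smallskip\noindent\textbf{Step 2: two vector spaces.} Set $r=n/k\ge2$, $O=r\Z/n\Z\subseteq\Gamma$ and $U=O\cup\{1\}$. Choose words with
\[ \Sigma(\bu)=U,\qquad\Sigma(\bo)=O,\qquad\Sigma(\bl)=O\setminus\{0\},\qquad
\Sigma(\bw_j)=U\setminus\{jr\}\quad(j\in\Z/k\Z). \]
As $k\ge3$, each of these sets contains at least two elements of $O$, while $U$ has only one element outside $O$. Therefore:
\begin{equation}\label{E:translate}
\text{the translate by $g$ of one of these sets lies in $U$ only if $g\in O$.}
\end{equation}
In particular $\dist(\bu,\bl+g)\ge2$, with equality exactly when $g\in O$.

Let $e_+=[e(\bu)]$ and $e_-=[e(\bl)]$, and define
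\[ N=e_+Be_-/e_+(\rad B)^3e_-,\qquad N'=e_-Be_+/e_-(\rad B)^3e_+. \]
By \eqref{E:orbits} and \eqref{E:radical}, $e_\pm(\rad B)^3e_\mp=e_\pm B_3e_\mp$. Hence
\[ N=\bigoplus_{j\in\Z/k\Z}Kx_j,\qquad N'=\bigoplus_{j\in\Z/k\Z}Kx_j', \]
where $x_j$ and $x_j'$ are the classes of $[\psi_{\bu,\bl+jr}]$ and $[\psi_{\bl+jr,\bu}]$.

We claim that $x_j$ and $x_j'$ are non-zero for $j\ne0$. By Nakayama's lemma it is enough to show that $e(\bu)Ae(\bl+jr)$ and $e(\bl+jr)Ae(\bu)$ are non-zero. Since $k\mid p$, each $Q_1\xi^{ir}$ is one of the parameters $\eps^bQ_1$. Let $\lambda$ have $(2,1^{r-1})$ in the component for $i=0$, $(1^{r-1})$ in the component for $i=1$, and $(1^r)$ in the components for $2\le i<k$, with all other components empty. The residue sequences of the standard $\lambda$-tableaux are the words $\bi$ with $\{0\}\subseteq\Sigma(\bi)\subseteq U$. These include $\bu$, and $\bl+jr$ for $j\ne0$. As $\Delta_\lambda$ is a lattice in $V_\lambda$, we have $e(\bi)(K\otimes\Delta_\lambda)\ne0$ for each such word. The claim follows because $K\otimes\Delta_\lambda\otimes\Delta_\lambda$ is a subquotient of the bimodule $K\otimes\HH$.

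Lemma~\ref{L:transport} gives an isomorphism $\Theta\colon N\to N'$. For every idempotent $e\in B$, it maps the image of $e_+BeBe_-$ onto the image of $e_-BeBe_+$. We compute these images for two kinds of idempotent.

\smallskip\noindent\textbf{Step 3: the idempotents $[e(\bw_j)]$.} The image in $N$ is spanned by the classes of $[\psi_{\bu,\bw_j+g}\psi_{\bw_j+g,\bl+g'}]$, for $g,g'\in\Gamma$. Such an element lies in $B_3$ unless
\[ \Sigma(\bl)+g'\subseteq\Sigma(\bw_j)+g\subseteq U. \]
By \eqref{E:translate} this forces $g,g'\in O$. Then $1+g\in U$ gives $g=0$, and so $g'=jr$. Thus the image is $Kx_j$. Similarly the image in $N'$ is $Kx_j'$. Therefore $\Theta(x_j)=\alpha_jx_j'$ for scalars $\alpha_j$, and $\alpha_1,\alpha_2\ne0$.

\smallskip\noindent\textbf{Step 4: the summands of $[e(\bo)]$.} The elements $t_j=[\psi_{\bo,\bo+jr}]$ satisfy $t_it_j=t_{i+j}$. So for $\zeta\in K$ with $\zeta^k=1$, the element $e_\zeta=\frac1k\sum_j\zeta^jt_j$ is an idempotent, and each $t_je_\zeta=e_\zeta t_j$ is a multiple of $e_\zeta$. The spaces $e_+B[e(\bo)]$ and $[e(\bo)]Be_-$ lie in $B_1$. By \eqref{E:translate}, modulo $B_2$ they are spanned by the $[\psi_{\bu,\bo}]t_j$ and the $t_j[\psi_{\bo,\bl}]$, respectively. So the image of $e_+Be_\zeta Be_-$ in $N$ is spanned by the class of
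\[ k\,[\psi_{\bu,\bo}]\,e_\zeta\,[\psi_{\bo,\bl}],\qquad\text{which is}\qquad\sum_j\zeta^jx_j. \]
In the other direction, $[\psi_{\bl,\bo}]t_j[\psi_{\bo,\bu}]=[\psi_{\bl,\bu+jr}]=[\psi_{\bl-jr,\bu}]$. So the image of $e_-Be_\zeta Be_+$ in $N'$ is spanned by $\sum_j\zeta^{-j}x_j'$.

It follows that $\sum_j\zeta^j\alpha_jx_j'$ is a multiple of $\sum_j\zeta^{-j}x_j'$. Comparing the coefficients of $x_1'$ and $x_2'$ gives $\alpha_1=\zeta^2\alpha_2$. Taking $\zeta=1$ and then $\zeta=\xi^r$, we find that $\xi^{2r}=1$. This is impossible, because $\xi^r$ has order $k>2$. \qed

\subsection{The case when $n$ divides $p$}
Here the idempotents $e_\zeta$ need not be available. We use representations over the field of fractions instead.

\begin{Proposition}\label{P:series}
Suppose that $n\ge3$ divides $p$. Let $\OO=\C[[\varpi]]$, $q=\xi(1-\varpi)$ and $Q_a=a$ for $1\le a\le d$. Then $\OO\otimes\Hp$ is not cellular.
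\end{Proposition}

\begin{proof}
Suppose that it is. Over $L=\C((\varpi))$ the values of $\con$ are distinct, so the modules $V_\lambda$ are defined and $L\otimes B$ is semisimple. We have $\Gamma=\Z/n\Z$. Choose words with $\Sigma(\bu)=\Z/n\Z\setminus\{0\}$ and $\Sigma(\bl)=\{0\}$. Set $e_+=[e(\bu)]$ and $e_-=[e(\bl)]$, and take $\Theta$ from Lemma~\ref{L:transport}.

Let $V$ be an $(L\otimes B)$-module with $\dim e_\pm V=1$, on which $e_+Be_-$ and $e_-Be_+$ act non-trivially. The image of $e_+Be_-$ in $\operatorname{Hom}_L(e_-V,e_+V)$ is isomorphic to $\OO$. Reducing modulo $\varpi$ gives a non-zero functional $\chi_V\colon e_+Be_-\to\C$. Up to a scalar, it depends only on the annihilator of $V$. Define $\chi_V'$ on $e_-Be_+$ in the same way. Then
\begin{equation}\label{E:functionals}
\chi_V'\circ\Theta\in\C^\times\chi_V.
\end{equation}
Write elements of $e_+Be_-$ and $e_-Be_+$ as
\[ x=\sum_{j\in\Gamma}[\phi_j\psi_{\bu,\bl+j}]\qquad\text{and}\qquad x'=\sum_{j\in\Gamma}[\phi_j\psi_{\bl+j,\bu}], \]
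where the $\phi_j$ are Laurent polynomials in the $Y_c$. Let $\bar\phi_j\in\C$ be the value of $\phi_j$ at $Y_c=\xi^c$ and $\varpi=0$.

Let $\lambda$ have one node in each of the components with parameters $1,\xi,\dots,\xi^{n-1}$. Then $\dim e(\bi)V_\lambda=1$ for every word $\bi$. On $V_\lambda$, both $Y_c$ and its $\Gamma$-conjugates $\xi^{-g}Y_{c+g}$ act as $\xi^c$, and $\beta_c$ acts as $\varpi$. By \eqref{E:psi}, the operators $\varpi^{-|\Sigma(\bj)\setminus\Sigma(\bi)|}\psi_{\bi,\bj}$ are matrix units on $V_\lambda$. Let $\{y_\bi\}$ be a corresponding basis.

For $\zeta^n=1$, the vectors $y_\bi^\zeta=\sum_{g\in\Gamma}\zeta^gy_{\bi+g}$ span an $(L\otimes B)$-submodule $V^\zeta$. Since $y^\zeta_{\bi+j}=\zeta^{-j}y^\zeta_\bi$, we have $\dim e_\pm V^\zeta=1$ and, using the Kronecker delta,
\[ [\psi_{\bu,\bl+j}]\,y_\bl^\zeta=\zeta^j\varpi^{\delta_{j,0}}\,y_\bu^\zeta,\qquad
[\psi_{\bl+j,\bu}]\,y_\bu^\zeta=\zeta^{-j}\varpi^{n-2+\delta_{j,0}}\,y_\bl^\zeta. \]
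So the functionals attached to $V^\zeta$ are
\[ \chi_\zeta(x)=\sum_{j\ne0}\zeta^j\bar\phi_j\qquad\text{and}\qquad\chi_\zeta'(x')=\sum_{j\ne0}\zeta^{-j}\bar\phi_j. \]
For $j\ne0$ set $\kappa_j=\frac1n\sum_\zeta\zeta^{-j}\chi_\zeta$ and $\kappa_j'=\frac1n\sum_\zeta\zeta^j\chi_\zeta'$. Then $\kappa_j(x)=\bar\phi_j=\kappa_j'(x')$. In particular, the $n-1$ functionals $\kappa_j$ are linearly independent. Hence, up to a scalar, $\sum_\zeta\chi_\zeta=0$ is the only linear relation between the $\chi_\zeta$.

By \eqref{E:functionals}, $\chi_\zeta'\circ\Theta=\alpha_\zeta\chi_\zeta$ with $\alpha_\zeta\ne0$. Since $\sum_\zeta\chi_\zeta'=0$, all of the $\alpha_\zeta$ have the same value $\alpha$. Therefore
\[ \kappa_1'\circ\Theta=\alpha\,\kappa_{-1}. \]

Now let $\mu$ have $(2,1)$ in the component with parameter $\xi$, and one node in each of the components with parameters $\xi^3,\dots,\xi^{n-1}$. Then $e(\bi)V_\mu$ has dimension one if $1\in\Sigma(\bi)$ and $0\notin\Sigma(\bi)$, and is zero otherwise. Among the translates of $\bu$ and $\bl$, only $\bu$ and $\bl+1$ satisfy this condition. As $V_\mu$ is a simple $(L\otimes A)$-module, $\psi_{\bu,\bl+1}$ and $\psi_{\bl+1,\bu}$ act non-trivially on it. Each $Y_c$ acts by a scalar congruent to $\xi^c$ modulo $\varpi$. So the functionals attached to $V_\mu$ are $\kappa_1$ and $\kappa_1'$. By \eqref{E:functionals}, $\kappa_{-1}$ is a multiple of $\kappa_1$. This is impossible, because $-1\ne1$ in $\Z/n\Z$.
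\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Theorem~\ref{T:positive}, it remains to show that $\Hp$ is not cellular when $k=\gcd(p,n)>2$. Cellularity is preserved by base change. If $k<n$, apply Theorem~\ref{T:field} with $K=\C$. If $k=n$, apply Proposition~\ref{P:series}.
\end{proof}

We end with the consequence for the graded algebras of \cite{HMR}.

\begin{Corollary}
Suppose that $n$ does not divide $p$, or that $n$ is neither $4$ nor an odd prime. Then the KLR algebras of type $G(\ell,p,n)$ over $\C$ are graded cellular for all choices of parameters if and only if $\gcd(p,n)\le2$.
\end{Corollary}

\begin{proof}
If $\gcd(p,n)\le2$, apply Proposition~\ref{P:graded}. Otherwise the hypothesis provides a common divisor $k$ of $p$ and $n$ with $2<k<n$. By Theorem~\ref{T:field} and Rostam's isomorphism \cite{Rostam}, the KLR algebra for $q$ of order $n$ is not cellular, even after forgetting the grading.
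\end{proof}

\section*{Index of notation}
\begin{center}
\begin{tabular}{lll}
Symbol & Description & Section\\\hline
$\Haff$, $\HH$, $\Hp$ & The affine, Ariki--Koike and type $G(\ell,p,n)$ Hecke algebras & \ref{SS:Hecke}\\
$\sigma$, $\av$, $S$ & The shift automorphism, its average, and the shift on modules & \ref{SS:Hecke}\\
$\pos$, $\con$ & Positions of nodes and the corresponding eigenvalues & \ref{SS:Hecke}\\
$\W(y,x)$, $b(y,x)$ & Morphisms from $x$ to $y$, and the morphism of a taut path & \ref{S:basis}\\
$c^\lambda_{\fs\ft}$, $\Delta_\lambda$ & The cellular basis and cell modules of $\HH$ & \ref{S:basis}\\
$\F$, $M$ & A family and its layer in $\HH$ & \ref{S:positive}\\
$A$, $B$, $\psi_{\bi,\bj}$ & A direct factor, its fixed points, and its intertwiners & \ref{SS:block}
\end{tabular}
\end{center}

\begin{thebibliography}{99}
\bibitem{Ariki} S.~Ariki, \emph{Representation theory of a Hecke algebra of $G(r,p,n)$}, J. Algebra \textbf{177} (1995), 164--185.
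\bibitem{AK} S.~Ariki and K.~Koike, \emph{A Hecke algebra of $(\Z/r\Z)\wr\Sym_n$ and construction of its irreducible representations}, Adv. Math. \textbf{106} (1994), 216--243.
\bibitem{Bowman} C.~Bowman, \emph{The many integral graded cellular bases of Hecke algebras of complex reflection groups}, Amer. J. Math. \textbf{144} (2022); arXiv:1702.06579.
\bibitem{BM} M.~Brou\'e and G.~Malle, \emph{Zyklotomische Heckealgebren}, Ast\'erisque \textbf{212} (1993), 119--189.
\bibitem{BK} J.~Brundan and A.~Kleshchev, \emph{Blocks of cyclotomic Hecke algebras and Khovanov--Lauda algebras}, Invent. Math. \textbf{178} (2009), 451--484.
\bibitem{Caselli} F.~Caselli, \emph{Involutory reflection groups and their models}, J. Algebra \textbf{324} (2010); arXiv:0905.3649.
\bibitem{Geck} M.~Geck, \emph{Hecke algebras of finite type are cellular}, Invent. Math. \textbf{169} (2007), 501--517.
\bibitem{GKV} V.~Ginzburg, M.~Kapranov and E.~Vasserot, \emph{Residue construction of Hecke algebras}, Adv. Math. \textbf{128} (1997), 1--19.
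\bibitem{GL} J.~J.~Graham and G.~I.~Lehrer, \emph{Cellular algebras}, Invent. Math. \textbf{123} (1996), 1--34.
\bibitem{HMR} J.~Hu, A.~Mathas and S.~Rostam, \emph{Skew cellularity of the Hecke algebras of type $G(\ell,p,n)$}, Represent. Theory \textbf{27} (2023).
\bibitem{HL} B.~Hudak and C.-J.~Lai, \emph{On cellularity of Hecke algebras for wreath products}, arXiv:2606.03759.
\bibitem{KX} S.~K\"onig and C.~Xi, \emph{Cellular algebras: inflations and Morita equivalences}, J. London Math. Soc. (2) \textbf{60} (1999), 700--722.
\bibitem{LL} G.~Lehrer and M.~Lyu, \emph{Generalised Temperley--Lieb algebras of type $G(r,p,n)$}, arXiv:2211.09377.
\bibitem{Lusztig} G.~Lusztig, \emph{Characters of reductive groups over a finite field}, Ann. of Math. Stud. \textbf{107}, Princeton University Press, 1984.
\bibitem{Montgomery} S.~Montgomery, \emph{Fixed rings of finite automorphism groups of associative rings}, Lecture Notes in Math. \textbf{818}, Springer, 1980.
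\bibitem{OV} A.~Okounkov and A.~Vershik, \emph{A new approach to representation theory of symmetric groups}, Selecta Math. (N.S.) \textbf{2} (1996), 581--605.
\bibitem{Rostam} S.~Rostam, \emph{Cyclotomic quiver Hecke algebras and Hecke algebra of $G(r,p,n)$}, Trans. Amer. Math. Soc. \textbf{371} (2019).
\bibitem{Stuttering} S.~Rostam, \emph{Stuttering blocks of Ariki--Koike algebras}, Algebr. Comb. \textbf{2} (2019).
\bibitem{Swan} R.~G.~Swan, \emph{Projective modules over Laurent polynomial rings}, Trans. Amer. Math. Soc. \textbf{237} (1978), 111--120.
\bibitem{Webster} B.~Webster, \emph{Rouquier's conjecture and diagrammatic algebra}, Forum Math. Sigma \textbf{5} (2017); arXiv:1306.0074.
\end{thebibliography}

\end{document}
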